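\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HD}{\Delta_{\mathrm{HD}}}
\newcommand{\MD}{\Delta_{\mathrm{MD}}}

\title{A short proof of the low-degree lower bound\\ for clustering in moderate dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpentier and Verzelen proved that low-degree polynomials cannot cluster $n$ points from a Gaussian mixture with random orthogonal means $\pm\mu_1,\ldots,\pm\mu_K$ when the squared separation is below $(K/n^{1/4})\wedge\sqrt K$, up to logarithmic factors. Their proof constructs an almost orthonormal basis of polynomials indexed by multigraphs. We give a short proof of the same theorem that uses neither this basis nor any graph. It starts from the cumulant inequality of Schramm and Wein. Conditioning on the means shows that a cumulant vanishes if it involves an auxiliary observation only once, twice or three times. One integration by parts on the orthogonal group shows that each auxiliary observation costs a factor $1/K$. The constants are explicit, and the same computation gives the spectral lower bound for this prior in every dimension $d\geq K$.
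\end{abstract}

\section{Introduction}

Clustering an isotropic Gaussian mixture with many groups is believed to require a much stronger signal in polynomial time than without computational constraints. Lower bounds against low-degree polynomials are the main evidence for this gap. This note simplifies the proof of one of them.

\paragraph{Set-up.} We observe $n$ points of $\R^d$. Each is the mean of its group plus a standard Gaussian vector. The number of groups is of order $K$, and the minimal distance between two means is of order $\Delta$. The task is to recover the groups better than by chance.

\subsection{State of the art}

\paragraph{High-dimensional regime.} Even, Giraud and Verzelen~\cite{EGV24,EGV25a} considered independent random means. They showed that polynomials of logarithmic degree fail when $\Delta^2$ is smaller, by a polylogarithmic factor, than
\[
\HD^2:=\sqrt{\frac{dK^2}{n}}\wedge\sqrt d\enspace .
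\]
For $n\leq dK$, spectral and distance-based methods match this threshold up to logarithmic factors.

\paragraph{Moderate-dimensional regime.} For larger samples, Carpentier and Verzelen~\cite{CV26a} found harder instances, in which the means are pairwise orthogonal or opposite. Their main theorem states that, for $d\geq K$, low-degree polynomials fail on these instances below
\[
\MD^2:=\frac{K}{n^{1/4}}\wedge\sqrt K\enspace .
\]
They also give a matching estimator for $d=K$. Their later papers~\cite{CV26b,CV26c} treat other priors, with more groups than dimensions, and again rely on families of polynomials indexed by graphs. To our knowledge, the proof in~\cite{CV26a} is the only one available for orthogonal means.

\subsection{Our contribution}

The proof in~\cite{CV26a} extends the method of~\cite{CGGV25}. It reduces to invariant polynomials, attaches a modified Hermite polynomial to each multigraph, and centers each connected component. It then expands the Gram matrix of this family over node matchings and half-edge pairings. Several combinatorial lemmas and a count of automorphisms show that this matrix is diagonally dominant.

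We prove the same theorem without any of these steps. Section~1.3 of~\cite{CV26a} sets aside the cumulant inequality of Schramm and Wein~\cite{SW22} as unable to improve on $\HD$. For orthogonal means, this inequality turns out to be sufficient. The only substantial estimate is Proposition~\ref{prop:avg}, which follows from a three-term recursion. Apart from standard identities for cumulants and Hermite polynomials, everything we use is proved below.

\subsection{Low-degree polynomial framework}

The ability of polynomials of degree at most $D$ in the data $Y$ to estimate a scalar $x$ is measured by
\[
\Corr_{\leq D}:=\sup_{\deg f\leq D,\ f\neq 0}\frac{\E[xf(Y)]}{\sqrt{\E[f(Y)^2]}}\enspace .
\]
Their smallest mean squared error is $\E[x^2]-\Corr_{\leq D}^2$, see~\cite{SW22}. Constant polynomials achieve $\Corr_{\leq0}^2=\E[x]^2$, and the aim is to show that higher degrees do hardly better. See~\cite{Wei25} for the use of such bounds as evidence of computational hardness.

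\subsection{Further related literature}

\paragraph{Cumulants in low-degree bounds.} The prior is due to~\cite{CV26a}, and so is the insight that its second moments carry no information. Combining the Schramm--Wein inequality with the law of total cumulance is an idea of~\cite{EGV25a}. That paper conditions on the labels, whereas we condition on the means. Discarding cumulants by symmetry and counting the remaining ones follows~\cite{SW22,EGV24}. Other techniques handle the dependence created by random permutations~\cite{EGV25b} and the orthogonal invariance of tensor PCA~\cite{KMW24}.

\paragraph{Integration on the orthogonal group.} The integration by parts that we use is a Schwinger--Dyson equation, a classical tool for Haar matrices~\cite{CGM09,BB24}. Turning such an equation into a recursion on cumulants is also classical~\cite{GN15}. The related orthogonality relations give uniform bounds on Weingarten functions~\cite{CM17}, and the asymptotic decay of cumulants of Haar matrices is studied in~\cite{Col03,Red15}. Proposition~\ref{prop:avg} is a non-asymptotic estimate of this type, and we prove it directly.

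\subsection{Organization of the manuscript}

Section~\ref{sec:main} states the results. Section~\ref{sec:overview} states the intermediate steps, and Section~\ref{sec:discussion} comments on the method. The theorems are proved in Section~\ref{sec:proof} and the cumulant bounds in Section~\ref{sec:control}. The appendix proves two known reductions.

\section{Model and main results}\label{sec:main}

\paragraph{Gaussian mixture model with orthogonal means.} Let $n\geq2$, $d\geq K$ and $\Delta>0$. The vectors $\mu=(\mu_1,\ldots,\mu_K)$ of $\R^d$ are orthogonal, have norm $\Delta$, and have a joint law that is invariant under the orthogonal group $O(d)$.\footnote{Invariance under $SO(d)$ gives the same model. The two notions differ only for $d=K$. In that case, multiplying $\mu_1$ by a random sign restores $O(d)$-invariance and does not change the law of $(x,Y)$.} For $i\in[n]$, draw a uniform label $k^*(i)\in[K]$, a uniform sign $b_i$ and a standard Gaussian vector $Z_i\in\R^d$. All these variables are independent of each other and of $\mu$. The observations and the target are
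\[
Y_i=X_i+Z_i\ ,\qquad X_i=b_i\mu_{k^*(i)}\ ,\qquad x=\mathbf 1\{k^*(1)=k^*(2)\}\enspace .
\]
In particular $\E[x]=1/K$. We call the observations $3,\ldots,n$ \emph{auxiliary}.

\paragraph{Low-degree lower bound.} The following statement is Theorem~1 of~\cite{CV26a}, with its unspecified constants set to $c_0=9$ and $c_0'=1$.

\begin{theorem}[Carpentier and Verzelen]\label{thm:CV}
Let $d\geq K$ and $D\geq1$. If, for some $c\geq9$,
\[
\left(\frac{n^{1/4}\Delta^2}{K}\right)\vee\left(\frac{\Delta^2}{\sqrt K}\right)\vee\left(\frac1{K^{1/4}}\right)\leq\left(\frac1{4D}\right)^c\enspace ,
\]
then
\[
\Corr^2_{\leq2D}\leq\frac1{K^2}\left(1+24\left(\frac8D\right)^{c/16}\right)\enspace .
\]
\end{theorem}

We deduce it from a stronger bound.

\begin{theorem}\label{thm:main}
Let $D\geq1$ and $d\geq K\geq16D$. Then
\[
\Corr^2_{\leq2D}\leq\frac1{K^2}\exp\left(\frac{(4D)^{16}\Delta^4}{\MD^4\vee\HD^4}\right)\enspace .
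\]
\end{theorem}

Thus the single prior above gives hardness, up to powers of $D$, below
\[
\MD^2\vee\HD^2=\left(\sqrt{\frac{dK^2}{n}}\vee\frac K{n^{1/4}}\right)\wedge\sqrt d\enspace .
\]
In~\cite{CV26a}, this range is obtained by combining Theorem~\ref{thm:CV} with the bound of~\cite{EGV25a} for Gaussian means.

\section{Proof overview for the lower bound}\label{sec:overview}

\subsection{Reduction to cumulants}

The joint cumulant of bounded random variables $U_0,\ldots,U_r$ is
\begin{equation}\label{eq:cum}
\kappa(U_0,\ldots,U_r)=\partial_{t_1}\cdots\partial_{t_r}\frac{\E\big[U_0\,e^{t_1U_1+\cdots+t_rU_r}\big]}{\E\big[e^{t_1U_1+\cdots+t_rU_r}\big]}\bigg|_{t=0}
=\sum_{\rho}(-1)^{|\rho|-1}(|\rho|-1)!\prod_{A\in\rho}\E\Big[\prod_{s\in A}U_s\Big]\enspace ,
\end{equation}
where $\rho$ ranges over the partitions of $\{0,\ldots,r\}$. It is symmetric and multilinear. It vanishes if its arguments split into two nonempty independent families, and in particular if $r\geq1$ and one argument is deterministic. Write $\kappa_B$ for the cumulant of $(U_s)_{s\in B}$ under the conditional law given $\mu$. The law of total cumulance~\cite{Bri69} states that
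\begin{equation}\label{eq:total}
\kappa(U_0,\ldots,U_r)=\sum_\pi\kappa\big((\kappa_B)_{B\in\pi}\big)\enspace ,
\end{equation}
where $\pi$ also ranges over the partitions of $\{0,\ldots,r\}$.

For sequences $\bi\in[n]^N$ and $\bj\in[d]^N$, set $\kappa_{\bi,\bj}:=\kappa(x,X_{i_1j_1},\ldots,X_{i_Nj_N})$. The first lemma below is Theorem~2.2 of~\cite{SW22}, and the second is noted in~\cite{CV26a}. Both are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:SW}
We have
$\displaystyle\Corr^2_{\leq2D}\leq\frac1{K^2}+\sum_{1\leq N\leq2D}\frac1{N!}\sum_{\bi\in[n]^N}\sum_{\bj\in[d]^N}\kappa_{\bi,\bj}^2$.
\end{lemma}

\begin{lemma}\label{lem:dim}
For fixed $n$, $K$ and $\Delta$, the value of $\Corr_{\leq2D}$ in dimension $d\geq K$ is at most its value in dimension $K$.
\end{lemma}

\subsection{Averages over the means}

Put $\xi_k:=\sqrt d\,\mu_k/\Delta$, so that $\langle\xi_k,\xi_{k'}\rangle=d\,\mathbf 1\{k=k'\}$. For a polynomial $h$ in the variables $y_1,\ldots,y_d$, define
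\[
S[h]:=\frac1K\sum_{k=1}^Kh(\xi_k)\enspace .
\]
A \emph{product} is an expression $H=S[h_1]\cdots S[h_p]$, where $p\geq 0$ and each $h_s$ is a monomial of even degree with coefficient one. Its degree is $\deg H:=\sum_s\deg h_s$. Factors $S[1]=1$ are omitted, so the only product of degree zero is $1$. The \emph{weight} of a linear combination of products is the sum of the absolute values of its coefficients.

If the $\xi_k$ were independent, a cumulant of $r+1$ such averages would be of order $K^{-r}$. The key estimate says that orthogonality preserves this order.

\begin{proposition}\label{prop:avg}
Let $d\geq K\geq16D$. For any $r\geq 0$ and any products $H_0,\ldots,H_r$ of total degree $2m\leq2D$,
\[
|\kappa(H_0,\ldots,H_r)|\leq w(m,r):=(8D)^m\left(\frac{16D}K\right)^r\enspace .
\]
\end{proposition}

\paragraph{Proof idea.} Integration by parts expresses such a cumulant through others of the same kind. Each new term has a lower degree or comes with a factor at most $1/K$. After normalization by $w$, the new terms add up to at most $3/4$ of the largest normalized cumulant.

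\subsection{Low-degree lower bound}

Given $\mu$, the vectors $X_i$ are independent and their moments are products. Hence~\eqref{eq:total} transfers Proposition~\ref{prop:avg} to the $\kappa_{\bi,\bj}$. Set
\[
\theta:=1/2\ \text{ if }d=K\ ,\qquad\qquad\theta:=1\ \text{ if }d>K\enspace .
\]

\begin{proposition}\label{prop:kappa}
Let $d\geq K\geq16D$ and $1\leq N\leq2D$. Let $v$ be the number of distinct auxiliary observations in $\bi\in[n]^N$. If $\kappa_{\bi,\bj}\neq0$, then
\begin{enumerate}
\item[(a)] each coordinate occurs in $\bj$ an even number of times, so that $N=2m$ is even;
\item[(b)] $v\leq\theta m$;
\item[(c)] $|\kappa_{\bi,\bj}|\leq K^{-1-v}\big((4D)^7\Delta^2/d\big)^m$.
\end{enumerate}
\end{proposition}

These three facts explain the thresholds. Up to powers of $D$, the sum over $\bj$ produces a factor $(\Delta^4/d)^m$ and the sum over $\bi$ produces a factor $(n/K^2)^v$, with $v\leq\theta m$.

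\section{Discussion}\label{sec:discussion}

\paragraph{Why cumulants go beyond the spectral threshold.} The whole improvement from $\HD$ to $\MD$ lies in part (b). When $d=K$, the conditional covariance of $X_i$ given $\mu$ is deterministic, so an auxiliary observation that occurs exactly twice makes the cumulant vanish. This replaces the special treatment of nodes of degree two in~\cite{CV26a}. For independent Gaussian means, the conditional covariance is random and such observations do contribute.

\paragraph{Scope.} Our argument concerns the lower bound only. It does not give the almost orthonormal basis of~\cite{CV26a}, which is of independent interest and which led to their estimator. We have not optimized the exponent $16$ in Theorem~\ref{thm:main}.

\section{Proof of the low-degree lower bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We insert Proposition~\ref{prop:kappa} into Lemma~\ref{lem:SW}. A sequence $\bj\in[d]^{2m}$ that satisfies (a) is constant on the pairs of some pairing of $[2m]$. There are therefore at most $d^m(2m)!/(2^mm!)$ such sequences. For $v\leq m\leq D$, at most $n^v(v+2)^{2m}\leq n^v(4D)^{2m}$ sequences $\bi\in[n]^{2m}$ contain exactly $v$ distinct auxiliary observations. Hence
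\begin{align*}
K^2\,\Corr^2_{\leq2D}&\leq1+\sum_{1\leq m\leq D}\frac1{2^mm!}\left(\frac{(4D)^{16}\Delta^4}d\right)^m\sum_{0\leq v\leq\theta m}\left(\frac n{K^2}\right)^v\\
&\leq\exp\left(\frac{(4D)^{16}\Delta^4}d\Big(1\vee\frac n{K^2}\Big)^\theta\right)\enspace ,
\end{align*}
because the sum over $v$ has at most $m+1\leq2^m$ terms. Since $\theta\leq1$, the exponent is at most $(4D)^{16}\Delta^4/\HD^4$. For $d=K$, it equals $(4D)^{16}\Delta^4/\MD^4$, and Lemma~\ref{lem:dim} extends this second bound to all $d\geq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CV}]
The hypothesis gives $K\geq(4D)^{4c}\geq16D$ and $\Delta^2\leq(4D)^{-c}\MD^2$. By Theorem~\ref{thm:main}, we have $K^2\,\Corr^2_{\leq2D}\leq e^u$ with $u=(4D)^{16-2c}$. As $c\geq9$, we have $u\leq(4D)^{-c/16}\leq1$. Therefore $e^u\leq1+2u\leq1+24(8/D)^{c/16}$.
\end{proof}

\section{Control of the cumulants}\label{sec:control}

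\subsection{Proof of Proposition~\ref{prop:avg}}

\paragraph{Step 1: Integration by parts.} Fix a coordinate $j\in[d]$ and a monomial $g$ of odd degree. For $l\in[d]$, let $\ell_l:=y_l\partial_j-y_j\partial_l$. This is the generator of the rotations in the plane of the coordinates $j$ and $l$, and it is zero if $l=j$. On smooth functions $F$ of $(\xi_1,\ldots,\xi_K)\in(\R^d)^K$, let $L_l$ be the sum over $k$ of $\ell_l$ acting on the variable $\xi_k$. Then $L_lS[h]=S[\ell_lh]$, and $\E[L_lF]=0$ by rotation invariance. Define the first-order differential operator
\[
\cV:=\sum_{l=1}^dS[y_lg]\,L_l\enspace .
\]
By Euler's identity, $\sum_l\ell_l(y_lg)=\|y\|^2\partial_jg-(d-1+\deg g)\,y_jg$. We sum the identities $\E[L_l(S[y_lg]F)]=0$ over $l$ and use $\|\xi_k\|^2=d$. This gives
\begin{equation}\label{eq:ibp}
(d-1+\deg g)\,\E\big[S[y_jg]\,F\big]=d\,\E\big[S[\partial_jg]\,F\big]+\E[\cV F]\enspace .
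\end{equation}
For any polynomial $q$, orthogonality yields
\[
\sum_lS[y_lg]\,S[y_lq]=\frac1{K^2}\sum_{k,k'}\langle\xi_k,\xi_{k'}\rangle\, g(\xi_k)\,q(\xi_{k'})=\frac dK\,S[gq]\enspace .
\]
Taking $q=\partial_jh$, we find that, almost surely,
\[
\cV S[h]=\frac dK\,S[g\,\partial_jh]-\sum_lS[y_lg]\,S[y_j\partial_lh]\enspace .
\]
If $h$ is a monomial of even degree, the right-hand side is a linear combination of products, of weight at most $(d/K+1)\deg h$. By the Leibniz rule, for any product $H$,
\begin{equation}\label{eq:weight}
\begin{gathered}
\cV H\text{ is a linear combination of products of degree at most }\deg H+\deg g+1,\\
\text{and its weight is at most }(2d/K)\deg H.
\end{gathered}
\end{equation}

\paragraph{Step 2: Recursion.} Let $H_0,\ldots,H_r$ be products with $\deg H_0>0$. Write $H_0=S[y_jg]\,G$, where $g$ is a monomial of odd degree and $G$ is a product. Let $T:=\sum_{s=1}^rt_sH_s$ and apply~\eqref{eq:ibp} to $F=Ge^T$, for which
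\[
\cV F=\Big(\cV G+\sum_{s=1}^rt_s\,G\,\cV H_s\Big)e^T\enspace .
\]
Divide by $\E[e^T]$ and apply $\partial_{t_1}\cdots\partial_{t_r}$ at $t=0$. By the first expression in~\eqref{eq:cum},
\begin{equation}\label{eq:rec}
\begin{aligned}
(d-1+\deg g)\,\kappa(H_0,H_1,\ldots,H_r)={}&d\,\kappa\big(S[\partial_jg]\,G,H_1,\ldots,H_r\big)+\kappa\big(\cV G,H_1,\ldots,H_r\big)\\
&+\sum_{s=1}^r\kappa\big(G\,\cV H_s,(H_{s'})_{s'\in[r]\setminus\{s\}}\big)\enspace .
\end{aligned}
\end{equation}

\paragraph{Step 3: Conclusion.} Let $M$ be the supremum of $|\kappa(H_0,\ldots,H_r)|/w(m,r)$ over all the families in the statement. The ratio is zero if $r\geq1$ and some $H_s$ equals $1$. So only finitely many families have a nonzero ratio, and $M$ is attained. The families with $m=0$ have ratio $1$ if $r=0$, and ratio $0$ otherwise.

Suppose that $M>1$, and take a maximizing family. Then $m\geq1$, and by symmetry we may assume that $\deg H_0>0$. Write $w=w(m,r)$. The left-hand side of~\eqref{eq:rec} has absolute value at least $dMw$. We bound the three terms on the right by multilinearity, using that $w(m,r)$ increases with $m$.
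\begin{itemize}
\item In the first term, $\partial_jg$ is a monomial times an integer between $0$ and $2D$, and the total degree is $2m-2$. This term is at most $2Dd\,M\,w(m-1,r)=dMw/4$ in absolute value.
\item By~\eqref{eq:weight}, the second term involves total degrees at most $2m$ and a weight at most $4Dd/K$. It is at most $(4Dd/K)\,Mw\leq dMw/4$ in absolute value.
\item The third term is absent if $r=0$. Otherwise, its cumulants have only $r$ arguments. By~\eqref{eq:weight}, their total degrees are at most $2m$, and the weights add up to at most $(2d/K)\sum_s\deg H_s\leq4Dd/K$. This term is at most $(4Dd/K)\,M\,w(m,r-1)=dMw/4$ in absolute value.
\end{itemize}
We obtain $M\leq3M/4$, a contradiction. Hence $M\leq1$.\qed

\subsection{Proof of Proposition~\ref{prop:kappa}}

\paragraph{Proof of (a).} Changing the sign of one coordinate in all the means preserves the law of $(x,X)$. It changes the sign of $\kappa_{\bi,\bj}$ if this coordinate occurs an odd number of times in $\bj$.

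\paragraph{Conditioning on the means.} Let $N=2m$. Put $U_0:=x$ and $U_s:=(\sqrt d/\Delta)X_{i_sj_s}$ for $s\in[N]$, so that
\[
\kappa_{\bi,\bj}=(\Delta^2/d)^m\,\kappa(U_0,\ldots,U_N)\enspace .
\]
Split $\{0,\ldots,N\}$ into $v+1$ classes: the set $\{0\}\cup\{s:i_s\leq2\}$, and one \emph{auxiliary class} $\{s:i_s=i\}$ for each $i\geq3$ that occurs in $\bi$. Given $\mu$, the families of variables indexed by the different classes are independent. Hence $\kappa_B=0$ unless $B$ lies in a single class, and we may restrict~\eqref{eq:total} to the partitions $\pi$ that refine the classes. Each of them has at least $v+1$ blocks.

For $A\subset\{0,\ldots,N\}$ and $i\in[n]$, let $h_i$ be the product of the $y_{j_s}$ over the $s\in A\setminus\{0\}$ such that $i_s=i$. Averaging over the signs and the labels gives
\begin{equation}\label{eq:mom}
\E\Big[\prod_{s\in A}U_s\,\Big|\,\mu\Big]=
\begin{cases}
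0&\text{if some $h_i$ has odd degree,}\\
\prod_{i\geq1}S[h_i]&\text{otherwise, if $0\notin A$,}\\
K^{-1}S[h_1h_2]\prod_{i\geq3}S[h_i]&\text{otherwise, if $0\in A$.}
\end{cases}
\end{equation}

\paragraph{Proof of (b).} Suppose that $\kappa_B$ is deterministic for every $B$ contained in some fixed auxiliary class. Each $\pi$ contains such a block and at least one other block, so every term of~\eqref{eq:total} vanishes.

This happens if the class has one element, since then $\kappa_B=0$. When $d=K$, it also happens if the class has two or three elements. Indeed, the conditional moments of orders one and three vanish by~\eqref{eq:mom}. Those of order two are $S[y_jy_l]=\mathbf 1\{j=l\}$, because $\sum_k\xi_k\xi_k^{T}=KI_K$. So $\kappa_{\bi,\bj}\neq0$ requires $2m\geq2v$, and $2m\geq4v$ when $d=K$.

\paragraph{Proof of (c).} We expand $\kappa_B$ with the second expression in~\eqref{eq:cum}. The sum $\sum_\rho(|\rho|-1)!$ over the partitions of $B$ counts the ordered partitions of $B$ whose first block contains $\min B$. It is therefore at most $|B|^{|B|-1}$. By~\eqref{eq:mom}, $\kappa_B$ is a linear combination of products of degree $|B\setminus\{0\}|$. Its weight is at most $|B|^{|B|-1}$, and at most $K^{-1}|B|^{|B|-1}$ if $0\in B$.

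For each $\pi$, the product of these weights is at most $K^{-1}(N+1)^N$. Since $|\pi|\geq v+1$ and $16D\leq K$, Proposition~\ref{prop:avg} bounds the corresponding term of~\eqref{eq:total} by $K^{-1}(N+1)^N\,w(m,v)$. There are at most $(N+1)^N$ partitions $\pi$. Using $N+1\leq3D$ and $v\leq m$, we conclude that
\[
|\kappa(U_0,\ldots,U_N)|\leq K^{-1-v}\big[(3D)^4\cdot8D\cdot16D\big]^m\leq K^{-1-v}(4D)^{7m}\enspace .\tag*{\qed}
\]

\appendix

\section{Proofs of the two reductions}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:SW}]
We follow the argument of~\cite{SW22}, written with generating functions. For $t\in\R^{n\times d}$, expand
\[
R(t):=\frac{\E[xe^{\langle t,X\rangle}]}{\E[e^{\langle t,X\rangle}]}=\sum_{\alpha\in\mathbb N^{n\times d}}\frac{c_\alpha}{\alpha!}\,t^\alpha\enspace .
\]
Then $c_0=1/K$. By~\eqref{eq:cum}, $c_\alpha=\kappa_{\bi,\bj}$ for each of the $|\alpha|!/\alpha!$ sequences $(\bi,\bj)$ that list the entries with multiplicities $\alpha$. So the right-hand side in the lemma equals $\sum_{|\alpha|\leq2D}c_\alpha^2/\alpha!$.

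Let $f$ have degree at most $2D$, and put $\bar f(z):=\E[f(z+X)]$. Taylor's formula reads $f(z+X)=e^{\langle\partial,X\rangle}f(z)$, where the series is finite. It gives $\E[xf(z+X)]=R(\partial)\bar f(z)$. As $Z$ is independent of $(x,X)$,
\[
\E[xf(Y)]=\sum_{|\alpha|\leq2D}\frac{c_\alpha}{\alpha!}\,\E[\partial^\alpha\bar f(Z)]\enspace .
\]
Parseval's identity in the Hermite basis and Jensen's inequality give
\[
\sum_\alpha\frac{\E[\partial^\alpha\bar f(Z)]^2}{\alpha!}=\E[\bar f(Z)^2]\leq\E[f(Y)^2]\enspace .
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
Let $(x,Y')$ follow the model in dimension $K$. Independently, draw a Haar matrix $Q\in O(d)$ and standard Gaussian vectors $Z_1'',\ldots,Z_n''\in\R^{d-K}$. The vectors $Y_i:=Q(Y_i',Z_i'')$ follow the model in dimension $d$, with the same $x$. If $f$ has degree at most $2D$, then $f_0(Y'):=\E[f(Y)\,|\,x,Y']$ is a polynomial of degree at most $2D$ in $Y'$ alone. It satisfies $\E[xf_0(Y')]=\E[xf(Y)]$ and $\E[f_0(Y')^2]\leq\E[f(Y)^2]$.
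\end{proof}

\end{document}
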